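\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\ep{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nb}[1]{\|#1\|_{\cB}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}

\title{A short proof of the stability of small traveling waves for the
Burgers--Hilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro, C\'ordoba and Zheng proved that an $H^4$ perturbation of size $\delta$
of a periodic Burgers--Hilbert traveling wave of small amplitude $\ep$ keeps
its size for a time of order $\frac1{\ep\delta}$ if $\delta\ll\ep$, and of
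order $\frac{\ep}{\delta^2}$ if $\delta\ll\ep^2$. We give a short proof of both
bounds which does not diagonalize the linearized operator. We start from an
energy that the linearized flow conserves exactly, and construct its cubic
corrections by an integral over one period and a Neumann series.
\end{abstract}

\section{Introduction}

\subsection{The Burgers--Hilbert equation.}
This paper concerns real, mean zero solutions of
\begin{equation}\label{BH}
f_t=Hf+ff_x,\qquad f(x,0)=f_0(x),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $H$ is the Hilbert transform, $\widehat{Hf}(n)=-i\sgn(n)\hat f(n)$. The
equation goes back to Marsden and Weinstein \cite{MW}, and to Biello and Hunter
\cite{BH}, as a model for the motion of a vorticity discontinuity in a planar
ideal fluid.

Smooth solutions can become singular in finite time \cite{CCG}. For data of
size $\ep$, however, Hunter and Ifrim \cite{HI} showed that this does not happen
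before a time of order $\ep^{-2}$. Hunter, Ifrim, Tataru and Wong \cite{HITW}
reproved their result with a modified energy.

Hunter \cite{Hunter} found a branch of smooth traveling waves
$f=u_\ep(x+v_\ep t)$, with
\[
u_\ep(x)=\ep\cos x+O(\ep^2),\qquad v_\ep=-1+O(\ep^2).
\]
Castro, C\'ordoba and Zheng \cite{CCZ} proved that solutions starting near these
waves live much longer than $\ep^{-2}$. At large amplitude the picture is
different: Dahne and G\'omez-Serrano \cite{DG} constructed a cusped wave, and
Castro, G\'omez-Serrano and Pascual-Caballo \cite{CGP} found a spectrally
unstable wave with threefold symmetry.

\subsection{The main theorem.}
Our purpose is to give a simpler proof of the main theorem of \cite{CCZ}. We
state it as follows.

\begin{thm}\label{main}
There are $\ep_0,\gamma>0$ with the following property. Let
$0<|\ep|\le\ep_0$ and $0<\delta\le\gamma|\ep|$, and let $f_0\in H^4(\T)$ have
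mean zero and satisfy $\|f_0-u_\ep\|_{H^4}<\delta$. Then \eqref{BH} has a
solution $f\in C([0,T];H^4(\T))$ with
\[
T=\gamma\max\left\{\frac1{|\ep|\delta},\ \frac{|\ep|}{\delta^2}\right\},
\]
and there is a $C^1$ function $a(t)$ such that
\[
\|f(\cdot,t)-u_\ep(\cdot+a(t))\|_{H^4}\lesssim\delta,\qquad 0\le t\le T.
\]
\end{thm}

The second lifespan is the longer one when $\delta<\ep^2$. Thus both cases of
\cite[Theorem 1]{CCZ} are included, and the amplitude $\ep(t)$ appearing there
can be taken constant.

The only result about \eqref{BH} that we quote is the standard local theory
(see \cite{Kato} and \cite[Section 2]{HI}). Each $f_0\in H^4(\T)$ gives a unique
maximal solution in $C([0,T^*);H^4)\cap C^1([0,T^*);H^3)$, whose $H^4$ norm is
unbounded if $T^*<\infty$. The solution is smooth if $f_0$ is, and it depends
continuously on $f_0$ in $C([0,T'];H^4)$ for each $T'<T^*$. Its mean and its
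$L^2$ norm are conserved.

\subsection{Sketch of the proof of Theorem \ref{main}.}
We keep the general plan of \cite{CCZ}: remove the two neutral directions,
straighten the transport part of the linearized operator, and cancel the cubic
terms of an energy, as in the methods of \cite{Shatah,HITW}. The change of
variables comes from \cite{CCZ}. So do the observation that the small divisors
have size $\ep^2$, and the splitting of the cubic terms into a translation
invariant part and a part of size $\ep$ (an idea credited there to \cite{GPR}).

In \cite{CCZ} this plan is carried out by conjugating the linearized operator
$L$ to a Fourier multiplier through analytic perturbation theory, expanding its
eigenvalues, and estimating the normal form case by case in frequency, all with
a time dependent amplitude. Three observations replace these steps.
\begin{enumerate}
\item We have $L=\partial S$ with $S$ symmetric, so the linearized flow conserves
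$\ip{SL^4h}{L^4h}$. This is the Hessian energy of classical stability theory
\cite{GSS}, applied to $L^4h$. The amplitude is fixed once and for all by the
$L^2$ norm.
\item Away from the neutral directions, $L=c\partial+H+O(\ep^3)$ with
$c=1-\ep^2/4+O(\ep^3)$. The flow of $c\partial$ is periodic, so the normal form
equation for $c\partial+H$ is solved by an integral over one period, as in the
classical averaging method \cite{Moser}. This costs a factor $\ep^{-2}$, and a
Neumann series absorbs the $O(\ep^3)$ error.
\item We solve that equation in the Banach space of trilinear forms whose
derivatives along transport fields $b\,\partial$ are bounded. The cancellation
that avoids the loss of derivatives in \cite{HITW} is then part of the norm,
and it has to be checked only once.
\end{enumerate}

\subsection{Outline and notation.}
Section \ref{TW} recalls the traveling waves, and Section \ref{LIN} computes the
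linearized operator in the straightened variable. In Section \ref{FR} we choose
the amplitude and the phase. Section \ref{EE} contains the energy estimates and
the proof of Theorem \ref{main}.

We write $\ip fg=\int_\T fg$ and $\|\cdot\|=\|\cdot\|_{H^4(\T)}$. Implicit
constants do not depend on $\ep$, $\delta$ or $t$. Expansions in $\ep$ of
functions built from the traveling wave hold in every $C^k$ norm. An operator is
\emph{smoothing of size $\ep^j$} if its norm from $H^{-k}$ to $H^k$ is
$O_k(\ep^j)$ for every $k$. Finally, $|D|^{-1}$ is the Fourier multiplier with
symbol $1/|n|$ for $n\ne0$ and $0$ for $n=0$. Thus
\[
H=-\partial_x|D|^{-1},\qquad
|D|^{-1}g(x)=-\frac1\pi\int_\T\log\Big|2\sin\frac{x-x'}2\Big|\,g(x')\,dx'.
\]

\section{Traveling waves}\label{TW}
We recall the construction of the branch, since we need one more term of its
expansion. For $u=\ep w$ of mean zero, the profile equation
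\begin{equation}\label{profile}
Hu-vu'+uu'=0
\end{equation}
becomes
\begin{equation}\label{w}
-vw-|D|^{-1}w+\frac\ep2\Big(w^2-\frac1{2\pi}\int_\T w^2\Big)=0.
\end{equation}
We work in the Banach algebra of even functions with
$\sum e^{|n|}|\hat w(n)|<\infty$, and look for $w=\cos x+\tilde w$ and
$v=-1+\tilde v$, where $\tilde w$ has no modes $0,\pm1$. At $\ep=0$,
$(\tilde w,\tilde v)=(0,0)$, the linearization of \eqref{w} is
$(\tilde w,\tilde v)\mapsto(1-|D|^{-1})\tilde w-\tilde v\cos x$. This is an
isomorphism onto the functions of mean zero, so the implicit function theorem
gives a locally unique smooth curve of solutions.

The terms of order $\ep$ in \eqref{w} give
$\tilde w=-\frac\ep2\cos2x+O(\ep^2)$. The $\cos x$ component gives
$\tilde v=\frac\ep{2\pi}\ip{w^2}{\cos}$. Hence
\begin{equation}\label{uv}
u_\ep=\ep\cos x-\frac{\ep^2}2\cos2x+O(\ep^3),\qquad
v_\ep=-1-\frac{\ep^2}4+O(\ep^3),
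\end{equation}
and $\hat u_\ep(1)=\ep/2$. By uniqueness $u_{-\ep}(x)=u_\ep(x+\pi)$. From now on
we therefore take $\ep>0$ and small, and write $u=u_\ep$, $v=v_\ep$.

\section{The linearized operator}\label{LIN}
Let $\rho=u-v$. In the frame of the wave, the linearization of \eqref{BH} is
\[
\cL g=(\rho g)_x+Hg=\partial_x(\rho g-|D|^{-1}g).
\]
Differentiating \eqref{profile} in $x$ and in $\ep$ gives $\cL u'=0$ and
$\cL\partial_\ep u=(\partial_\ep v)u'$. Let $\psi=\sin x+O(\ep)$ be the odd
primitive of $\partial_\ep u$. The second identity says that
$\rho\psi'+H\psi-(\partial_\ep v)u$ is constant, so
\begin{equation}\label{adj}
\ip{\cL g}{\psi}=-(\partial_\ep v)\ip gu\qquad\text{for $g$ of mean zero.}
\end{equation}

Next we straighten the transport term. Define a number $c$ and a diffeomorphism
$x=\chi(y)$ of $\T$ by
\[
\int_0^{2\pi}\frac{dx}{\rho(x)}=\frac{2\pi}c,\qquad
\int_0^{\chi(y)}\frac{dx}{\rho(x)}=\frac yc.
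\]
Both are smooth in $\ep$, and $c\chi'=\rho\circ\chi$. From \eqref{uv},
\[
\rho(y+\ep\sin y)=\Big(1-\frac{\ep^2}4\Big)(1+\ep\cos y)+O(\ep^3).
\]
The substitution $x=y+\ep\sin y$ in the two integrals then yields
\begin{equation}\label{c}
c=1-\frac{\ep^2}4+O(\ep^3),\qquad \chi(y)=y+\ep\sin y+O(\ep^3).
\end{equation}
Put $Ug=\chi'\cdot(g\circ\chi)$. Then $U$ preserves the mean,
$\|Ug\|\approx\|g\|$, and
\begin{equation}\label{U}
U(\phi_x)=(\phi\circ\chi)_y,\qquad \ip g\phi=\ip{Ug}{\phi\circ\chi}.
\end{equation}
We set
\[
L=U\cL U^{-1},\qquad S_0=c-|D|^{-1},\qquad
\Lambda=\partial_yS_0=c\partial_y+H.
\]

\begin{lem}\label{lin}
We have $L=\partial_yS$, where $S$ is symmetric and $S-S_0$ is smoothing of size
$\ep$. Moreover, there is an operator $R$, smoothing of size $\ep^3$, such that
for $h$ of mean zero
\begin{equation}\label{Lh}
Lh=\Lambda h+\frac{\ep^2}{4\pi}\big(\ip h{\cos}\sin y+\ip h{\sin}\cos y\big)+Rh.
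\end{equation}
\end{lem}

\begin{proof}
Let $h=Ug$. By \eqref{U}, $Lh=\partial_ySh$ with
$Sh=(\rho g-|D|^{-1}g)\circ\chi$. Changing variables in the integral for
$|D|^{-1}$, we find
\[
Sh=S_0h+\frac1\pi\int_\T K(y,z)h(z)\,dz,\qquad
K(y,z)=\log\frac{\sin\frac{\chi(y)-\chi(z)}2}{\sin\frac{y-z}2}.
\]
The zeros of the denominator are simple, and the numerator vanishes on them. So
the quotient is smooth in $(\ep,y,z)$. It is also periodic in $y$ and $z$, and
equals $1$ at $\ep=0$. Thus $K$ is a smooth symmetric kernel of size $O(\ep)$.

Let $s=\frac{y+z}2$ and $d=\frac{y-z}2$. By \eqref{c},
$\frac{\chi(y)-\chi(z)}2=d+\ep\cos s\sin d+O(\ep^3)$. Computing the Taylor
coefficients of $K$ in $\ep$ off the diagonal, we get
\begin{align*}
K&=\ep\cos s\cos d-\frac{\ep^2}2\cos^2s+O(\ep^3)\\
&=\frac\ep2(\cos y+\cos z)-\frac{\ep^2}4\big(1+\cos(y+z)\big)+O(\ep^3).
\end{align*}
Hence $\partial_yK=-\frac\ep2\sin y+\frac{\ep^2}4\sin(y+z)+O(\ep^3)$. The first
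term contributes nothing when $h$ has mean zero, and \eqref{Lh} follows.
\end{proof}

\section{The frame of reference}\label{FR}
Let $f_0$ be as in Theorem \ref{main}. Until the last step of the proof we assume
that $f_0$ is smooth. We write
\[
f(x,t)=u(x+a(t))+g(x+a(t),t),
\]
and work on time intervals on which
\begin{equation}\label{small}
\|g\|\le\eta\ep.
\end{equation}
Here $\eta$ is a small absolute constant, and $\gamma$ will be chosen much
smaller than $\eta$.

\emph{The amplitude.} Since
$\frac d{d\ep}\|u_\ep\|_{L^2}=\sqrt\pi+O(\ep)$, we can change $\ep$ by
$O(\delta)$ so that $\|u_\ep\|_{L^2}=\|f_0\|_{L^2}$. This moves $u_\ep$ by
$O(\delta)$ in $H^4$ and changes $T$ by a bounded factor. So we may assume that
the two norms are equal. Conservation of the $L^2$ norm then gives
\begin{equation}\label{gu}
\ip gu=-\tfrac12\|g\|_{L^2}^2 .
\end{equation}

\emph{The phase.} We choose $a(t)$ so that
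\begin{equation}\label{gpsi}
\ip g\psi=0.
\end{equation}
To see that this is possible, regard $g=f(\cdot-a,t)-u$ as a function of $a$.
Under \eqref{small},
\begin{equation}\label{nondeg}
\partial_a\ip g\psi=\ip{u+g}{\psi'}=\pi\ep+O(\ep^2+\eta\ep)\ge\ep.
\end{equation}
At $t=0$ we have $\|g\|\lesssim\delta+\ep|a|$, and $\ip g\psi=O(\delta)$ when
$a=0$. Hence \eqref{gpsi} has a root $a(0)=O(\delta/\ep)$, for which
$\|g(0)\|\lesssim\delta$. The implicit function theorem continues this root to a
smooth function $a(t)$.

With $\beta=v-a'(t)$, equations \eqref{BH} and \eqref{profile} give
\begin{equation}\label{gt}
g_t=\cL g+\partial_x\big(\tfrac12g^2+\beta g+\beta u\big).
\end{equation}
Pairing with $\psi$ and using \eqref{adj}, \eqref{gu} and \eqref{gpsi}, we obtain
\[
\beta\ip{u+g}{\psi'}=\tfrac12(\partial_\ep v)\|g\|_{L^2}^2
-\tfrac12\ip{g^2}{\psi'}.
\]
By \eqref{nondeg},
\begin{equation}\label{beta}
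|\beta|\lesssim\|g\|^2/\ep\lesssim\|g\|.
\end{equation}
In particular $a'$ is bounded, so $a(t)$ can be continued as long as $f$ exists
and \eqref{small} holds.

Now let $h=Ug$ and $\kappa=1/\chi'=1+O(\ep)$, so that $g\circ\chi=\kappa h$. By
\eqref{U}, equation \eqref{gt} becomes
\begin{equation}\label{ht}
h_t=Lh+\partial_y\big(\tfrac12\kappa^2h^2+\beta\kappa h\big)+\beta\,Uu'.
\end{equation}

\begin{prop}\label{frame}
Under \eqref{small} we have $|\hat h(\pm1)|\lesssim(\ep+\eta)\|h\|$ and
\begin{equation}\label{transport}
h_t=(\Lambda+A)h+b\,h_y+r,\qquad \|b\|\lesssim\|h\|,\quad\|r\|\lesssim\|h\|^2,
\end{equation}
where the operator $A$ is independent of time and smoothing of size $\ep^3$.
\end{prop}

\begin{proof}
Let $p=\ep^{-1}u\circ\chi=\cos y+O(\ep)$ and $q=\psi\circ\chi=\sin y+O(\ep)$. By
\eqref{U}, the conditions \eqref{gu} and \eqref{gpsi} give
\[
|\ip hp|\lesssim\|h\|^2/\ep,\qquad \ip hq=0.
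\]
This proves the bound on $\hat h(\pm1)$. Define
\[
Ah=Rh+\frac{\ep^2}{4\pi}\big(\ip h{\cos-p}\sin y+\ip h{\sin-q}\cos y\big).
\]
Then $A$ is smoothing of size $\ep^3$. By \eqref{Lh} and \eqref{ht}, the equation
in \eqref{transport} holds with
\[
b=\kappa^2h+\beta\kappa,\qquad
r=\kappa\kappa'h^2+\beta\kappa'h+\beta\,Uu'+\frac{\ep^2}{4\pi}\ip hp\sin y.
\]
The bounds on $b$ and $r$ follow from \eqref{beta} and $\|Uu'\|\lesssim\ep$.
\end{proof}

\section{Energy estimates}\label{EE}

\subsection{A space of trilinear forms}
For a trilinear form $B$ on complex valued functions and a linear operator $M$,
we write $B(h)=B(h,h,h)$ and
\[
\cD_MB(h_1,h_2,h_3)=B(Mh_1,h_2,h_3)+B(h_1,Mh_2,h_3)+B(h_1,h_2,Mh_3).
\]

\begin{df}
The space $\cB$ consists of the bounded trilinear forms $B$ on $H^4$ for which
there is $N$ such that
\begin{align*}
|B(h_1,h_2,h_3)|&\le N\|h_1\|\|h_2\|\|h_3\|,\\
|\cD_{b\partial_y}B(h_1,h_2,h_3)|&\le N\|b\|\|h_1\|\|h_2\|\|h_3\|
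\end{align*}
for all $b\in H^4$ and $h_1,h_2,h_3\in H^5$. The least such $N$ is $\nb B$.
\end{df}

Both inequalities pass to pointwise limits, so $\cB$ is a Banach space. Its norm
is unchanged if all three arguments are translated by the same amount. The
definition is made so that \eqref{transport} immediately gives
\begin{equation}\label{dB}
\frac d{dt}B(h)=\cD_{\Lambda+A}B(h)+O\big(\nb B\|h\|^4\big),\qquad B\in\cB.
\end{equation}
Let $P_+$ and $P_-$ be the projections onto strictly positive and strictly
negative frequencies, so that $H=-i(P_+-P_-)$.

\begin{lem}\label{forms}
\begin{enumerate}
\item[(a)] Inserting $P_\pm$ or $H$ in one argument is a bounded operation on
$\cB$. Inserting a smoothing operator of size $\ep^j$ is an operation of norm
$O(\ep^j)$.
\item[(b)] If $m$ is smooth and $j_1,j_2,j_3\le4$ are not all equal to $4$, then
the form
$\int_\T m\,\partial^{j_1}h_1\,\partial^{j_2}h_2\,\partial^{j_3}h_3$ has norm
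$\lesssim\|m\|_{C^1}$ in $\cB$.
\item[(c)] If $m$ is smooth, there is $F_m\in\cB$ such that, for smooth $h$,
\[
\ip{\Lambda^9h}{mh^2}=F_m(h),\qquad \nb{F_m}\lesssim\|m\|_{C^6}.
\]
The form $F_1$ is translation invariant. Also,
$|\ip{\Lambda^9h}{mh}|\lesssim\|m\|_{C^6}\|h\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\tilde B=B(M\cdot,\cdot,\cdot)$, then
\[
\cD_{b\partial_y}\tilde B(h_1,h_2,h_3)=\cD_{b\partial_y}B(Mh_1,h_2,h_3)
+B([M,b\partial_y]h_1,h_2,h_3).
\]
So it suffices to bound $[M,b\partial_y]$ on $H^4$. If $M$ is smoothing of size
$\ep^j$, both terms of the commutator have norm $O(\ep^j\|b\|)$. If $M=P_\pm$,
the $n$-th Fourier coefficient of $[M,b\partial_y]h$ is at most
\[
\sum_{k:\,nk\le0}|\hat b(n-k)|\,|k\hat h(k)|.
\]
Here $|n|\le|n-k|$, so Young's inequality gives
$\|[M,b\partial_y]h\|\lesssim\|b\|\sum_k|k\hat h(k)|\lesssim\|b\|\|h\|$.

(b) The form is bounded because one of its three factors lies in
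$H^1\subset L^\infty$ and the other two lie in $L^2$. For $j\le4$, the Leibniz
rule gives
\[
\partial^j(bh_y)=b\,\partial_y\partial^jh+e,\qquad
\|e\|_{H^{4-j}}\lesssim\|b\|\|h\|.
\]
When we apply $\cD_{b\partial_y}$, the terms containing $e$ are bounded in the
same way as the form itself. The other three terms add up to
\[
\int_\T mb\,\partial_y\big(\partial^{j_1}h_1\,\partial^{j_2}h_2\,
\partial^{j_3}h_3\big)
=-\int_\T(mb)_y\,\partial^{j_1}h_1\,\partial^{j_2}h_2\,\partial^{j_3}h_3,
\]
which is again bounded in that way.

(c) Expand $\Lambda^9=\sum_j\binom9jc^j\partial^jH^{9-j}$. For $j\le8$, integrate
by parts so that at most four derivatives fall on each of $mh^2$ and $H^{9-j}h$.
The resulting terms are covered by (a) and (b). For $j=9$ we get
$-c^9\int\partial^5(mh^2)\,\partial^4h$. The only part of this not covered by (b)
is $c^9$ times
\[
-2\int_\T mh\,\partial^5h\,\partial^4h=\int_\T(mh)_y(\partial^4h)^2,
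\]
and the right side is covered by (b). For $m=1$ all these forms have constant
coefficients. The same integrations by parts, with $mh$ in place of $mh^2$, prove
the last estimate.
\end{proof}

\subsection{The quadratic energy}
Define
\[
E=\ip{SL^4h}{L^4h}.
\]

\begin{prop}\label{energy}
Under \eqref{small} we have $E\approx\|h\|^2$ and
\[
\frac{dE}{dt}=C_0(h)+C_1(h)+O(\|h\|^4),
\]
where $C_0,C_1\in\cB$ are independent of time, $C_0$ is translation invariant,
$\nb{C_0}\lesssim1$ and $\nb{C_1}\lesssim\ep$.
\end{prop}

\begin{proof}
By Lemma \ref{lin}, the operators $S-S_0$, $L^4-\Lambda^4$ and $L^9-\Lambda^9$
are smoothing of size $\ep$. Hence
\[
E=2\pi\sum_{n\ne0}\frac{(c|n|-1)^9}{|n|}|\hat h(n)|^2+O(\ep\|h\|^2).
\]
For $|n|\ge2$ the weight is comparable to $n^8$, while
$|\hat h(\pm1)|\lesssim(\ep+\eta)\|h\|$ by Proposition \ref{frame}. Since $h$ has
mean zero, $E\approx\|h\|^2$ for small $\ep$ and $\eta$.

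The operator $L=\partial_yS$ is skew with respect to the symmetric form
$\ip{S\cdot}{\cdot}$. So the term $Lh$ in \eqref{ht} does not contribute to
$dE/dt$. Neither does $\beta\,Uu'$, because $LUu'=U\cL u'=0$. With
$J=\frac12\kappa^2h^2+\beta\kappa h$, what remains is
\[
\frac{dE}{dt}=2\ip{SL^4h}{L^4J_y}=2\ip{SL^8h}{J_y}
=-\ip{L^9h}{\kappa^2h^2}-2\beta\ip{L^9h}{\kappa h}.
\]
Since $\Lambda$ is skew in $L^2$, we have $\ip{\Lambda^9h}h=0$. Thus Lemma
\ref{forms}(c) gives
\[
\ip{L^9h}{\kappa h}=\ip{\Lambda^9h}{(\kappa-1)h}
+\ip{(L^9-\Lambda^9)h}{\kappa h}=O(\ep\|h\|^2).
\]
By \eqref{beta}, the term containing $\beta$ is therefore $O(\|h\|^4)$. The other
term equals $C_0(h)+C_1(h)$ with $C_0=-F_1$ and
\[
C_1(h_1,h_2,h_3)=-F_{\kappa^2-1}(h_1,h_2,h_3)
-\ip{(L^9-\Lambda^9)h_1}{\kappa^2h_2h_3}.
\]
The bounds on $C_0$ and $C_1$ follow from Lemma \ref{forms}.
\end{proof}

\subsection{The normal form}
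The equations in the next proposition are understood on smooth functions of mean
zero.

\begin{prop}\label{nf}
Let $C\in\cB$.
\begin{enumerate}
\item[(a)] If $C$ is translation invariant, then $\cD_\Lambda B=C$ has a solution
with $\nb B\lesssim\nb C$.
\item[(b)] For any $C$, the equation $\cD_{\Lambda+A}B=C$ has a solution with
$\nb B\lesssim\ep^{-2}\nb C$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\sigma\in\{+1,-1\}^3$, put
\[
C^\sigma=C(P_{\sigma_1}\cdot,P_{\sigma_2}\cdot,P_{\sigma_3}\cdot),\qquad
\nu=\nu(\sigma)=\sigma_1+\sigma_2+\sigma_3\in\{\pm1,\pm3\}.
\]
Then $\nb{C^\sigma}\lesssim\nb C$ by Lemma \ref{forms}(a), and
$\cD_HC^\sigma=-i\nu C^\sigma$. On functions of mean zero,
$C=\sum_\sigma C^\sigma$.

(a) Here $\cD_{\partial_y}C^\sigma=0$, so we can take
$B=\sum_\sigma\frac i\nu C^\sigma$.

(b) Let $\tau_\theta h=h(\cdot+\theta)$ and define
\[
GC(h_1,h_2,h_3)=\sum_\sigma\frac1{e^{-2\pi i\nu/c}-1}\int_0^{2\pi/c}
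e^{-i\nu t}\,C^\sigma(\tau_{ct}h_1,\tau_{ct}h_2,\tau_{ct}h_3)\,dt.
\]
By \eqref{c}, $\nu/c=\nu+\nu\ep^2/4+O(\ep^3)$. As $\nu\in\{\pm1,\pm3\}$, each
denominator has modulus comparable to $\ep^2$. Hence $G$ has norm $O(\ep^{-2})$
on $\cB$. Applying $\cD_\Lambda$ to the integrand is the same as differentiating
it in $t$, and $\tau_{2\pi}$ is the identity. Therefore
$\cD_\Lambda GC=\sum_\sigma C^\sigma=C$.

By Lemma \ref{forms}(a), $\cD_A$ has norm $O(\ep^3)$ on $\cB$, so $\cD_AG$ has
norm $O(\ep)$. A Neumann series inverts $I+\cD_AG$, and we take
$B=G(I+\cD_AG)^{-1}C$.
\end{proof}

\subsection{The two lifespans}
\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nf}(a) gives $B_0$ with $\cD_\Lambda B_0=-C_0$ and
$\nb{B_0}\lesssim1$. The form $C_2=C_1+\cD_AB_0$ has norm $O(\ep)$. Proposition
\ref{nf}(b) then gives $B_1$ with $\cD_{\Lambda+A}B_1=-C_2$ and
$\nb{B_1}\lesssim\ep^{-1}$. Define
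\[
E_1=E+\re B_0(h),\qquad E_2=E_1+\re B_1(h).
\]
Under \eqref{small} both corrections are $O(\eta\|h\|^2)$, so
$E_1\approx E_2\approx\|h\|^2$ if $\eta$ is small. By Proposition \ref{energy}
and \eqref{dB},
\[
\frac{dE_1}{dt}=\re C_2(h)+O(\|h\|^4)=O(\ep\|h\|^3),\qquad
\frac{dE_2}{dt}=O(\ep^{-1}\|h\|^4).
\]

Suppose that $\|g\|\le N\delta$ on $[0,t]$, where $t\le T$, $N\ge1$ and
$N\gamma<\eta$. Then \eqref{small} holds on $[0,t]$. We integrate the better of
the two estimates, and recall that $\|h\|\approx\|g\|$ and
$\|g(0)\|\lesssim\delta$. For an absolute constant $N_0\ge1$ we get
\[
\|g(t)\|^2\le N_0\Big(\delta^2+N^4t\min\{\ep\delta^3,\ep^{-1}\delta^4\}\Big)
\le N_0(1+\gamma N^4)\delta^2 .
\]
Choose $N^2=4N_0$, and then $\gamma$ so small that $\gamma N^4\le1$ and
$N\gamma<\eta$. The bound improves to $\|g(t)\|^2\le N^2\delta^2/2$. By
continuity and the local theory, the solution exists on $[0,T]$ and
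\begin{equation}\label{orbit}
\min_\theta\|f(\cdot,t)-u_\ep(\cdot+\theta)\|\lesssim\delta,\qquad 0\le t\le T.
\end{equation}
As noted in Section \ref{FR}, this also holds for the original value of $\ep$.

For general $f_0\in H^4$, approximate by smooth data of mean zero satisfying the
same hypothesis. By continuous dependence, \eqref{orbit} holds for $f$ on
$[0,T]\cap[0,T^*)$, and hence $T^*>T$.

It remains to exhibit a differentiable phase. If $\theta$ attains the minimum in
\eqref{orbit}, then $|2\hat f(1,t)-\ep e^{i\theta}|\lesssim\delta$. So for small
$\gamma$ the $C^1$ function $\hat f(1,t)$ does not vanish, and it has a $C^1$
argument, which we take as the function $a(t)$ of the theorem. Moreover,
$a(t)=\theta+O(\delta/\ep)$ modulo $2\pi$. Since $\|u_\ep'\|\lesssim\ep$, we may
replace $\theta$ by $a(t)$ in \eqref{orbit}.
\end{proof}

\end{document}
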